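\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{rem}[teor]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kb}{\bar k}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{Tr}}

\title[Supersingular Jacobians in characteristic $2$]{Supersingular Jacobians
of dimension three in characteristic $2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nart and Ritzenthaler determined which isogeny classes of supersingular abelian
threefolds over $\F_{2^n}$ contain a Jacobian. We give a short proof of their
classification for every $n$. It rests on a single character sum identity,
which also accounts for the exceptions over small fields.
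\end{abstract}

\maketitle

\section*{Introduction}
How many rational points can a curve of given genus have over a finite field
$k=\F_q$? (Curves are smooth, projective and geometrically irreducible.) The
number of points depends only on the isogeny class of the Jacobian, so one is
led to ask which isogeny classes over $k$ contain a Jacobian. In genus two, the
first question was settled by Serre \cite{serre} and the second by Howe, Nart
and Ritzenthaler \cite{hnr}. Genus three brings a problem of signs. An abelian
threefold with a geometrically indecomposable principal polarization may become
a Jacobian only after a quadratic twist, and the twist reverses the trace of
Frobenius. For this reason Lauter's theorem \cite{lauter} provides a curve
close to the upper or to the lower Weil bound without deciding between the two.
See \cite{rit} for a survey.

For supersingular threefolds and $q=2^n$, the question was answered completely
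by Nart and Ritzenthaler \cite{nr08}. The purpose of this paper is to give a
simpler proof of their theorem. The statement for all $n$ is
Theorem~\ref{main}; outside five small fields it reads as follows.\bigskip

{\bf Result.} {\em Let $n=5$ or $n>6$. An isogeny class of supersingular
abelian threefolds over $k$, with Weil polynomial $F$, contains no Jacobian if
and only if one of the following holds for some $\eps=\pm1$:
\begin{itemize}
\item $n$ is even and $x^4+\eps\sqrt q\,x^3+qx^2+\eps q\sqrt q\,x+q^2$ divides
$F$;
\item $n$ is odd and $F$ is the product of
$x^4+\eps\sqrt{2q}\,x^3+qx^2+\eps q\sqrt{2q}\,x+q^2$ with $x^2+q$ or with
$x^2+\eps\sqrt{2q}\,x+q$.
\end{itemize}}\bigskip

The full statement also decides when the Weil bounds are reached.\bigskip

{\bf Corollary.} {\em Let $n$ be even. A curve of genus three with
$q+1+6\sqrt q$ rational points exists if and only if $n\ge6$, and one with
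$q+1-6\sqrt q$ rational points exists if and only if $n\ge8$.}\bigskip

Our starting point is that of \cite{nr08}. Every supersingular curve of genus
three has a model
$$
Y^4+fY^2+gY=X^3+dX+e,
$$
and its zeta function is determined by three elliptic quotients. The difficulty
is to control the product of the signs of their Frobenius traces. In
\cite{nr08} this is done by parametrizing space curves with polynomials of
degree $16$ and counting points on auxiliary curves of genus four. The argument
has six cases, according to the factorization of $Y^3+fY+g$ and the parity of
$n$, and each case has its own analysis of small fields.

We sum the product of the traces over $d$ instead. The sum is always $q^2$
(Proposition~\ref{moment}), because a certain cubic form reduces to a monomial
on a certain plane. The nonzero terms all have the same absolute value, so the
sum tells us exactly how many have each sign. This gives one criterion for all
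six cases and all $q$ (Theorem~\ref{crit}).

The reduction to elliptic quotients, the use of $e$ to twist them, and the use
of a Fermat cubic to find cubes with sum zero all come from \cite{nr08}; we
prove what we need, and quote no result of that paper. Lemma~\ref{sum} is the
standard evaluation by quadratic forms, as in van der Geer--van der Vlugt
\cite{vv92} and Maisner--Nart \cite{mn07}. Fibre products of such curves are
studied in \cite{vv96}. Counting signs by means of a moment is a classical
device of coding theory; for the linear twists of a single Artin--Schreier
curve, the count is in \cite[(6.2)]{vv92} (see also \cite{itt}). What is new
here, to our knowledge, is Lemma~\ref{plane} and its use to obtain the joint
distribution for the three quotients. Beyond general theory, we rely on two
facts that are also inputs to \cite{nr08}: the normal form of the curves, and
the list of supersingular isogeny classes of dimension at most two. Both are
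stated where they are used.

Section~1 evaluates the trace of one elliptic curve up to sign. Section~2
contains two lemmas on elements of trace zero in a cubic algebra. The criterion
is proved in Section~3, and Section~4 turns it into the list of isogeny classes.

\section{Elliptic curves and cubic character sums}
From now on $k=\F_q$ with $q=2^n$, and $k_m$ is the extension of degree $m$ of
$k$ in $\kb$. For a finite field $L$ of characteristic $2$ put
$\chi_L(x)=(-1)^{\tr_{L/\F_2}(x)}$, and let $\chi=\chi_k$. We have
$\chi_L(x^2)=\chi_L(x)$, and every additive character of $L$ is
$x\mapsto\chi_L(cx)$ for a unique $c\in L$.

For $a\in L^*$ and $d,e\in L$, the elliptic curve $y^2+y=a(x^3+dx+e)$ has
Frobenius polynomial
\begin{equation}\label{ell}
x^2+\chi_L(ae)\,S\,x+|L|,\qquad\text{where}\quad
S=\sum_{x\in L}\chi_L\bigl(a(x^3+dx)\bigr),
\end{equation}
since it has $|L|+1+\chi_L(ae)S$ points over $L$. This number is odd, so the
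curve is supersingular.

\begin{lem}\label{sum}
Let $W$ be the $\F_2$-vector space $\{z\in L\mid az^4=z\}$.

{\rm(a)} If $[L:\F_2]$ is odd then $\dim W=1$. Otherwise $\dim W=2$ if $a$ is a
cube in $L$, and $\dim W=0$ if it is not.

{\rm(b)} The map $z\mapsto\chi_L(az^3)$ is a character of $W$. If it coincides
with $z\mapsto\chi_L(adz)$ on $W$, then $S^2=|W||L|$. If not, $S=0$.
\end{lem}

\begin{proof}
The nonzero elements of $W$ are the cube roots of $a^{-1}$ in $L$, which gives
(a). For $x,z\in L$ we have
$$
\chi_L\bigl(a(x+z)^3+ax^3+az^3\bigr)=\chi_L(ax^2z+axz^2)
=\chi_L\bigl(ax^2(z+az^4)\bigr).
$$
As a function of $x$ this is a character of $L$, trivial exactly when $z\in W$.
Hence $\chi_L(az^3)$ is a character of $W$, and
$$
S^2=\sum_{x,z\in L}\chi_L\bigl(a(x+z)^3+ax^3+adz\bigr)
=|L|\sum_{z\in W}\chi_L(az^3)\chi_L(adz).\qedhere
$$
\end{proof}

\section{A plane and a cubic curve}
Let $K=K_1\times\dots\times K_r$, where $K_i=k_{m_i}$ and $m_1+\dots+m_r=3$.
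Thus $K$ is $k^3$, $k\times k_2$ or $k_3$. The \emph{conjugates} of an element
of $K$ are its images under the three $k$-algebra homomorphisms $K\to\kb$.
Their sum is the trace $T\colon K\to k$. For a unit $a=(a_1,\dots,a_r)$ of $K$
we put
$$
W_i=\{z\in K_i\mid a_iz^4=z\},\qquad
W=\prod_iW_i=\{z\in K\mid az^4=z\}.
$$

Suppose that $T(a)=0$. The conjugates $\alpha_1,\alpha_2,\alpha_3$ of $a$ are
nonzero with sum zero, so they are distinct. Put
$N=\alpha_1\alpha_2\alpha_3\in k^*$. Since
$\alpha_1^3+\alpha_2^3+(\alpha_1+\alpha_2)^3
=\alpha_1\alpha_2(\alpha_1+\alpha_2)$, we have
\begin{equation}\label{powers}
T(1)=1,\qquad T(a)=T(a^2)=T(a^4)=0,\qquad T(a^3)=N.
\end{equation}

\begin{lem}\label{plane}
Let $a\in K^*$ have trace zero, and let $P=\{x\in K\mid T(ax)=0\}$. Then
$P=k\oplus ka$, we have $P\cap W=0$, and
$$
T\bigl(a(t+ua)^3\bigr)=Ntu^2\qquad\text{for all }t,u\in k.
$$
\end{lem}

\begin{proof}
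By \eqref{powers}, $P$ contains $1$ and $a$ but not $a^2$. The elements $1,a$
are independent because $a$ has distinct conjugates, so they form a basis of
$P$. Next,
$$
T\bigl(a(t+ua)^3\bigr)=t^3T(a)+t^2u\,T(a^2)+tu^2\,T(a^3)+u^3T(a^4)=Ntu^2.
$$
Finally, let $z=t+ua$ satisfy $az^4=z$. Then
$(Nu^2)^2=T(az^2)^2=T(a^2z^4)=T(az)=0$, so $u=0$. It follows that
$t=T(z)=T(az^4)=t^4T(a)=0$.
\end{proof}

\subsection*{Units of trace zero with prescribed cubic characters}
The next lemma shows that the dimensions of the spaces $W_i$ can be chosen
almost freely.

\begin{lem}\label{exist}
Let $w_1,\dots,w_r$ be integers with $w_i=1$ if $nm_i$ is odd and
$w_i\in\{0,2\}$ if $nm_i$ is even. Suppose that $w=\sum w_i\le n$. Then there
is an $a\in K^*$ with $T(a)=0$ and $\dim W_i=w_i$ for all $i$, if and only if
we are not in the case $q=4$, $r=3$, $w=0$.
\end{lem}

\begin{proof}
Choose $b\in K^*$ such that $b_i$ is a non-cube exactly when $w_i=0$. If $r=3$
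and some $w_i$ is zero, we also arrange that $b_1,b_2,b_3$ are not all in the
same class modulo cubes; this is possible as there are two classes of
non-cubes. By Lemma~\ref{sum}(a) it suffices to find a unit $v$ with
$T(bv^3)=0$ and to take $a=bv^3$.

The equation $T(bv^3)=0$ defines a cubic curve over $k$ in the projective plane
$\mathbb P(K)$. With the conjugates of $v$ as coordinates it is diagonal, with
nonzero coefficients. Hence it is smooth and has at least $(\sqrt q-1)^2>0$
rational points. We bound the number of these points that are not units.
\begin{itemize}
\item If $K=k_3$ there are none.
\item If $K=k\times k_2$ they lie on the line $v_1=0$, since $v_2=0$ forces
$v_1=0$. So there are at most $3$.
\item If $K=k^3$ they correspond to the cube roots in $k$ of $b_1/b_2$,
$b_2/b_3$ and $b_3/b_1$. For odd $n$ there are $3$. If some $w_i$ is zero, at
most one ratio is a cube, and there are at most $3$. Otherwise $w=6$, so
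$q\ge64$, and there are at most $9$.
\end{itemize}
Now $(\sqrt q-1)^2$ exceeds $3$ for $q\ge8$ and exceeds $9$ for $q\ge64$. This
proves the lemma when $K=k_3$ or $q\ge8$.

Assume $K\ne k_3$ and $q\le4$, and let $\omega\in\F_4\setminus\F_2$. If $q=2$
then $K=k\times k_2$ and $(w_1,w_2)=(1,0)$, and we take $a=(1,\omega)$. If
$q=4$ and $K=k^3$, the units of trace zero are the permutations of
$(1,\omega,\omega^2)$; they give all the cases with $w=2$ and no other. If
$q=4$ and $K=k\times k_2$, write $\omega=\zeta+\zeta^4$ with $\zeta\in k_2$ of
order $5$. The cubes of $k_2^*$ are the powers of $\zeta$. So the elements
$a=c\,(\omega,\zeta)$, for $c=1,\omega,\omega^2$, give
$(w_1,w_2)=(0,2),(0,0),(2,0)$ respectively.
\end{proof}

\section{Supersingular quartics with prescribed Weil polynomial}
In characteristic $2$ no supersingular curve of genus three is hyperelliptic
\cite[\S5]{oort}, and every supersingular smooth plane quartic over $k$ is
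$k$-isomorphic to a curve $Y^4+fY^2+gY=X^3+dX^2+e$ with coefficients in $k$ and
$g\ne0$ \cite[\S\S2--3]{nr06}. Replacing $X$ by $X+d$ and renaming, we see that
every supersingular curve of genus three over $k$ has a model
\begin{equation}\label{quartic}
C\colon\quad Y^4+fY^2+gY=X^3+dX+e,\qquad g\in k^*,\quad f,d,e\in k.
\end{equation}
Conversely, the Jacobian criterion shows that \eqref{quartic} always defines a
smooth plane quartic.

If $F$ is the Weil polynomial of an abelian variety of dimension $m$ over $k$,
we call $q^{-m}F(\sqrt q\,x)$ its \emph{normalized} Weil polynomial. We use the
notation
$$
[s]_m=x^{2m}+sx^m+1,\qquad [s]=[s]_1.
$$

\begin{defi}\label{blocks}
A \emph{block} is a polynomial $[s]_m$, with $1\le m\le3$, of one of the
following kinds:
\begin{itemize}
\item $nm$ even and $s=\pm1$, of \emph{weight} $0$;
\item $nm$ odd and $s\in\{0,\pm\sqrt2\}$, of weight $1$;
\item $nm$ even and $s\in\{0,\pm2\}$, of weight $2$.
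\end{itemize}
Consider a factorization $[s_1]_{m_1}\cdots[s_r]_{m_r}$ of a polynomial of
degree six into blocks, and let $w$ be the sum of the weights. The
factorization is \emph{admissible} if
$$
w<n,\qquad\text{or}\qquad w=n\ \text{ and }\ s_1\cdots s_r\ge0,
$$
except that for $n=2$ the factorizations with $r=3$ and $w=0$ are not
admissible.
\end{defi}

The rest of this section is devoted to the following criterion.

\begin{teor}\label{crit}
A polynomial is the normalized Weil polynomial of the Jacobian of a
supersingular curve of genus three over $k$ if and only if it has an admissible
factorization.
\end{teor}

\subsection{The elliptic quotients}
Let $\theta_1,\theta_2,\theta_3$ be the roots of $Y^3+fY+g$, and put
$\alpha_j=(\theta_j/g)^2$. The $\alpha_j$ are nonzero, have sum zero, and form
a Galois stable set. Choosing one in each Galois orbit, we obtain an algebra
$K$ as in Section~2 and a unit $a\in K$ of trace zero whose conjugates are the
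$\alpha_j$.

Every such pair $(K,a)$ arises in this way. Indeed, put $g=N^{-1/4}$ and
$\theta_j=g\alpha_j^{1/2}$. These elements form a Galois stable set with sum
$0$ and product $g$, so they are the roots of $Y^3+fY+g$ for some $f\in k$. We
may therefore describe $C$ by the data $(K,a,d,e)$. Write $\chi_i=\chi_{K_i}$
and
$$
S_i(d)=\sum_{x\in K_i}\chi_i\bigl(a_i(x^3+dx)\bigr),\qquad
s_i(d,e)=q^{-m_i/2}\chi_i(a_ie)S_i(d).
$$

\begin{lem}\label{weil}
The Jacobian $J$ of $C$ is supersingular, and its normalized Weil polynomial is
$\prod_i[s_i(d,e)]_{m_i}$.
\end{lem}

\begin{proof}
The involutions $Y\mapsto Y+\theta_j$ and the identity form a group
$G\simeq(\mathbb Z/2\mathbb Z)^2$, and $C/G$ is the $X$-line. The function
$y=\theta_jY(Y+\theta_j)/g$ is fixed by the $j$-th involution. As
$f=\theta_j^2+g/\theta_j$, it satisfies $y^2+y=\alpha_j(Y^4+fY^2+gY)$. Hence
the quotient by this involution is the supersingular elliptic curve
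$$
E_j\colon\quad y^2+y=\alpha_j(X^3+dX+e).
$$
Let $\ell$ be an odd prime. The trivial character of $G$ does not occur in the
rational Tate module $V_\ell J$, because $C/G$ has genus zero. Decomposing
under the other three characters gives $V_\ell J=\bigoplus_jV_\ell E_j$.
Frobenius permutes the summands as it permutes the $\alpha_j$. On the sum over
an orbit of length $m$, its characteristic polynomial is $p(x^m)$, where $p$ is
the Frobenius polynomial over $k_m$ of any $E_j$ in the orbit. Now apply
\eqref{ell}.
\end{proof}

\subsection{The signs of the traces}
Fix a unit $a\in K$ of trace zero, and put $w_i=\dim W_i$ and $w=\sum w_i$.

\begin{prop}\label{moment}
We have $\displaystyle\sum_{d\in k}S_1(d)\cdots S_r(d)=q^2$.
\end{prop}

\begin{proof}
The product equals $\sum_{x\in K}\chi\bigl(T(ax^3)+d\,T(ax)\bigr)$. Summing over
$d$ and using Lemma~\ref{plane}, we get
$$
q\sum_{x\in P}\chi\bigl(T(ax^3)\bigr)=q\sum_{t,u\in k}\chi(Ntu^2)=q^2.\qedhere
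$$
\end{proof}

By Lemma~\ref{sum}(b) we can write $s_i(d,e)=\eps_i2^{w_i/2}$, where
\begin{equation}\label{eps}
\eps_i\in\{0,\pm1\},\qquad \eps_i\ne0\ \text{ if }w_i=0.
\end{equation}

\begin{prop}\label{signs}
We have $w\le n$. A vector $(\eps_1,\dots,\eps_r)$ satisfying \eqref{eps}
occurs for some $d,e\in k$ if and only if $w<n$ or $\eps_1\cdots\eps_r\ge0$.
\end{prop}

\begin{proof}
We first vary $e$. We have $\chi_i(a_ie)=\chi(e\tau_i)$, where
$\tau_i=\tr_{K_i/k}(a_i)$. The $\tau_i$ have sum zero. A nonempty proper subsum
is the sum of one or two conjugates of $a$, so it is not zero. Thus
$\sum\tau_i=0$ is the only $\F_2$-linear relation among the $\tau_i$, and
$(\chi_i(a_ie))_i$ runs over all the vectors of signs with product $1$.

Next we vary $d$. By Lemma~\ref{plane}, the map $z\mapsto T(az)$ embeds $W$ in
$k$. Hence $w\le n$, and each character of $W=\prod W_i$ equals
$$
z\longmapsto\chi\bigl(d\,T(az)\bigr)=\prod_i\chi_i(a_idz_i)
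$$
for exactly $2^{n-w}$ values of $d$. By Lemma~\ref{sum}(b), $S_i(d)\ne0$
exactly when the $i$-th factor is one particular character of $W_i$. So we can
choose $d$ such that $S_i(d)$ vanishes precisely for the indices with
$\eps_i=0$. If there is such an index, a choice of $e$ gives any signs we like
at the other indices, and the vector occurs.

Suppose that no $\eps_i$ is zero. By the first paragraph, the vector occurs if
and only if $\prod S_i(d)$ has the sign of $\prod\eps_i$ for some $d$. Let
$D_+$ and $D_-$ be the numbers of $d\in k$ for which $\prod S_i(d)$ is
respectively positive and negative. By the second paragraph $D_++D_-=2^{n-w}$.
Every nonzero product has absolute value $\sqrt{2^wq^3}$, so
Proposition~\ref{moment} gives $D_+-D_-=2^{(n-w)/2}$. Therefore
\begin{equation}\label{count}
D_\pm=\tfrac12\bigl(2^{n-w}\pm2^{(n-w)/2}\bigr).
\end{equation}
Thus $D_+$ is always positive, and $D_-$ is positive exactly when $w<n$.
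\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
By Lemma~\ref{sum}(a) and Definition~\ref{blocks}, the polynomials
$[\eps_i2^{w_i/2}]_{m_i}$ with $\eps_i$ as in \eqref{eps} are exactly the
blocks of degree $2m_i$ and weight $w_i$. Hence, for any curve \eqref{quartic},
Lemma~\ref{weil} gives a factorization into blocks of total weight $w$. It is
admissible by Proposition~\ref{signs} and Lemma~\ref{exist}.

Conversely, given an admissible factorization, let $K=\prod k_{m_i}$.
Lemma~\ref{exist} provides an $a$ for which the $w_i$ are the weights of the
blocks. Proposition~\ref{signs} then provides $d$ and $e$ for which the
polynomial of Lemma~\ref{weil} is the given one.
\end{proof}

\section{The isogeny classes that contain a Jacobian}
By Tate's theorem we may identify an isogeny class with its normalized Weil
polynomial. Put
$$
Q_c=x^4+cx^3+x^2+cx+1,\qquad\text{where }\
c=\begin{cases}\pm1&\text{if $n$ is even,}\\
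\pm\sqrt2&\text{if $n$ is odd.}\end{cases}
$$

\begin{lem}\label{simple}
The simple supersingular isogeny classes over $k$ of dimension at most three
are those in the first three rows of Table~\ref{tab}.
\end{lem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & $n$ even & $n$ odd\\ \hline
elliptic curves & $[0],\ [\pm1],\ [\pm2]$ & $[0],\ [\pm\sqrt2]$\\ \hline
simple surfaces & $[0]_2,\ [-1]_2,\ Q_c$ & $[\pm1]_2,\ [-2]_2,\ Q_c$\\ \hline
simple threefolds & $[\pm1]_3$ & none\\ \hline
other blocks & $[2]_2=[0]^2$ & $[2]_2=[0]^2$\\
 & $[1]_2=[1][-1]$ & $[0]_2=[\sqrt2][-\sqrt2]$\\
 & $[-2]_2=[2][-2]$ & $[0]_3=[0][-1]_2$\\
 & $[0]_3=[0][-1]_2$ & $[c]_3=[-c]\,Q_c$\\
 & $[\pm2]_3=[\pm2][\mp1]^2$ & \\ \hline
\end{tabular}\vskip.2cm
\caption{Simple classes, and decomposition of the other blocks}\label{tab}
\end{table}

\begin{proof}
Dimensions one and two are \cite[Theorem~4.1]{wat} and
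\cite[Theorem~2.9]{mn02}. Let $\pi$ be the Frobenius of a simple supersingular
threefold, so that $\pi/\sqrt q$ is a root of unity. By \cite{tate}, the Weil
polynomial is $h^\nu$, where $h$ is the minimal polynomial of $\pi$ and $\nu$
is the least common denominator of the local invariants. These are
$\frac12[\Q(\pi)_v:\Q_2]$ at the places $v$ above $2$, and $\frac12$ at the
real places. So $\nu\le2$. A cubic $h$ would have a real root $\pm\sqrt q$,
which is absurd. Hence $\deg h=6$, $\nu=1$, and the local degrees above $2$ are
even.

The cyclotomic field $\Q(\pi^2/q)$ has index at most two in $\Q(\pi)$ and
cannot have degree three. So $\Q(\pi)$ is $\Q(\zeta_7)$ or $\Q(\zeta_9)$. The
first has local degree three at $2$. In the second $2$ is unramified, so $n$ is
even, and $\pi/\sqrt q$ has order $9$ or $18$. This gives the irreducible
polynomials $[\pm1]_3$, which do occur by Theorem~\ref{crit}.
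\end{proof}

The rest of Table~\ref{tab} follows from the identities $[2-s^2]_2=[s][-s]$ and
$[s^3-3s]_3=[s]\bigl(x^4-sx^3+(s^2-1)x^2-sx+1\bigr)$. Since the decomposition
of an isogeny class into simple classes is unique, the table displays all the
ways of factoring a class into blocks. We can now prove the classification of
\cite[\S4]{nr08}.

\begin{teor}\label{main}
An isogeny class $\Phi$ of supersingular abelian threefolds over $\F_{2^n}$
contains the Jacobian of a curve of genus three if and only if none of the
following holds.
\begin{itemize}
\item[(a)] $\Phi=[s]\,Q_c$, where $n$ is even, or $n$ is odd and $s\ne-c$.
\item[(b)] $n=6$ and $\Phi=[-2]^3$.
\item[(c)] $n=4$ and $\Phi$ is one of
$$
[-2][0]^2,\quad [0][\pm2]^2,\quad [\pm2]^3,\quad [-2][2]^2,\quad [-1][\pm2]^2.
$$
\item[(d)] $n=3$ and $\Phi$ is $[-\sqrt2]^3$ or $[\sqrt2][-2]_2$.
\item[(e)] $n=2$ and $\Phi$ is $[0][0]_2$, $[\pm2][0]_2$ or $[2][-1]_2$, or a
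product of three elliptic classes other than
$$
[s][1][-1]\ \ (\text{any }s),\quad [0][\pm1]^2,\quad [2][\pm1]^2,\quad
[1][0]^2,\quad [-1][2][-2].
$$
\item[(f)] $n=1$ and $\Phi$ is not one of
$$
[0][\pm1]_2,\quad [\sqrt2][1]_2,\quad [-\sqrt2][-1]_2,\quad
[-\sqrt2]\,Q_{\sqrt2}.
$$
\end{itemize}
In particular, every simple class contains a Jacobian.
\end{teor}

\begin{proof}
We apply Theorem~\ref{crit}. Every simple class other than $Q_c$ is a block,
and $Q_c$ divides a block only in the case $[c]_3=[-c]\,Q_c$ with $n$ odd. So
$\Phi$ has a factorization into blocks exactly when (a) fails. The total weight
is at most $6$ for even $n$ and at most $3$ for odd $n$. Hence every
factorization is admissible if $n=5$ or $n>6$, and this proves the Result of
the introduction.

For the other five values of $n$ we read off the admissible factorizations.
Note that for even $n$ the weight is twice the number of even entries $s_i$.

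\smallskip\noindent{\em Case $n=6$.} The inadmissible factorizations are
$[2]^2[-2]$ and $[-2]^3$. The first polynomial equals $[2][-2]_2$, which is
admissible. The second has no other factorization.

\smallskip\noindent{\em Case $n=4$.} The inadmissible factorizations are the
ten products $[s][s'][s'']$ with three even entries, the three products
$[-1][\pm2]^2$ and $[1][2][-2]$, and finally $[2][-2]_2$ and $[-2][2]_2$. The
last two polynomials are among the first ten. Any other factorization of these
thirteen polynomials comes from $[0]^2=[2]_2$ or $[2][-2]=[-2]_2$. Exactly five
admissible ones arise:
$$
[0][2]_2,\quad [2][2]_2,\quad [0][-2]_2,\quad [-2][-2]_2,\quad [1][-2]_2.
$$
The other eight polynomials are those in (c).

\smallskip\noindent{\em Case $n=3$.} The inadmissible factorizations are
$$
[\sqrt2]^2[-\sqrt2],\quad [-\sqrt2][2]_2,\quad [-\sqrt2]^3,\quad
[\sqrt2][-2]_2.
$$
The first two polynomials equal $[\sqrt2][0]_2$ and $[-\sqrt2][0]^2$, which are
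admissible. The last two have no other factorization.

\smallskip\noindent{\em Case $n=2$.} The admissible factorizations with three,
two and one blocks are respectively
\begin{gather*}
[0][\pm1]^2,\quad [2][\pm1]^2,\quad [0][1][-1],\quad [-2][1][-1];\\
[s][1]_2\ \ (s\ne-2),\quad [s][-1]_2\ \ (s\ne2),\quad [\pm1][0]_2,\quad
[1][2]_2,\quad [-1][-2]_2;\\
[s]_3\ \ (s\ne-2).
\end{gather*}
Decomposing them by Table~\ref{tab} gives (e).

\smallskip\noindent{\em Case $n=1$.} The admissible factorizations are
$[s][1]_2$ and $[s]_3$ with $s\ge0$, and $[s][-1]_2$ with $s\le0$. By
Table~\ref{tab} these are the five polynomials listed in (f).
\end{proof}

\begin{rem}
To recover the lists of \cite{nr08}, replace $[s]_m$ by
$x^{2m}+sq^{m/2}x^m+q^m$ and $Q_c$ by $q^2Q_c(x/\sqrt q)$. They agree with
Theorem~\ref{main} up to one misprint in the arXiv version: for $q=2$, the
factor $x^4-2x^3+2x^2-2x+4$ should be $x^4-2x^3+2x^2-4x+4$.
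\end{rem}

Condition (a) is unchanged when $x$ is replaced by $-x$. Hence:

\begin{cor}
For $n=5$ or $n>6$, a supersingular isogeny class of dimension three contains a
Jacobian if and only if its quadratic twist does.
\end{cor}

For even $n$, a curve of genus three has $q+1\pm6\sqrt q$ rational points
exactly when its Jacobian lies in the class $[\pm2]^3$. So Theorem~\ref{main}
contains the Corollary of the introduction. The proof also counts these curves
inside the family \eqref{quartic}.

\begin{cor}
Let $n\ge6$ be even, and let $a_1,a_2,a_3$ be cubes in $k^*$ with sum zero.
Among the $q^2$ quartics with data $(k^3,a,d,e)$, exactly
$$
\frac q8\left(\frac q{64}\pm\frac{\sqrt q}8\right)
$$
have $q+1\pm6\sqrt q$ rational points.
\end{cor}

\begin{proof}
Apply \eqref{count} with $w=6$. Each vector of signs with product $1$ is
obtained from $q/4$ values of $e$.
\end{proof}

\end{document}
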